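\documentclass[11pt]{amsart}
\usepackage{a4wide,enumerate,mathrsfs}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof for volume-filling systems]{A short existence proof
for degenerate cross-diffusion systems with volume filling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The theorem of Zamponi and J\"ungel on the global existence of bounded weak
solutions to degenerate cross-diffusion population systems with volume filling
is given a short and self-contained proof. The approximate solutions solve ordinary
differential equations, the gradient bounds come from expanding one square, and a
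single limit is taken. Compactness is obtained from Rellich's theorem at fixed times.
No time discretization, higher-order regularization, Leray-Schauder argument, or
Aubin-Lions lemma is used, and the hypotheses are weaker than the original ones.
The explicit constant in the entropy inequality differs from the one originally
stated. Two examples show that the original value is too large in general and that
the new one has the correct order.
\end{abstract}

\maketitle


\section{Introduction}\label{sec.intro}

In this paper, we give a short proof of the global existence theorem of Zamponi and
J\"ungel \cite[Theorem 1]{ZaJu17} for $n$ populations that diffuse in a habitat of
limited capacity. The volume fractions $u=(u_1,\ldots,u_n)$ solve
\begin{equation}\label{eq}
  \pa_t u - \diver(A(u)\na u) = 0\quad\mbox{in }\Omega,\ t>0,
\end{equation}
in a bounded open set $\Omega\subset\R^d$ ($d\ge 1$), together with
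\begin{equation}\label{bic}
  (A(u)\na u)\cdot\nu = 0 \quad\mbox{on }\pa\Omega,\ t>0, \quad
  u(0)=u^0\quad\mbox{in }\Omega.
\end{equation}
We write $u_{n+1}=1-\sum_{i=1}^n u_i$ for the fraction of free space and
$$
  \D=\{u\in\R^n: u_i>0\mbox{ for }i=1,\ldots,n+1\}
$$
for the open simplex. The diffusion coefficients are
\begin{equation}\label{def.A}
  A_{ij}(u) = \delta_{ij} p_i(u)q(u_{n+1}) + u_ip_i(u)q'(u_{n+1})
  + u_iq(u_{n+1})\frac{\pa p_i}{\pa u_j}(u), \quad i,j=1,\ldots,n,
\end{equation}
and we suppose throughout that
\begin{align}
  & q\in C^1([0,1])\mbox{ is strictly increasing}, \quad q(0)=0, \label{hp.q} \\
  & p_i=\exp(\pa\chi/\pa u_i), \quad\mbox{where }\chi\in C^2(\overline\D)
  \mbox{ is convex and nonnegative}. \label{hp.p}
\end{align}
Under such conditions, the system has the entropy density \cite{ZaJu17}
\begin{equation}\label{h}
  h(u) = \sum_{i=1}^n(u_i\log u_i-u_i+1) + \int_a^{u_{n+1}}\log q(s)ds + \chi(u),
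\end{equation}
where $a=1$ if $q(1)\le 1$ and $a=q^{-1}(1)$ otherwise. Formula \eqref{h} defines
a convex continuous function $h:\overline\D\to[0,\infty]$, which is finite in $\D$.

Let us review the known results. For the ion-transport model, in which $p_i$ is
constant and $q(s)=s$, global weak solutions were constructed by Burger,
Di Francesco, Pietschmann, and Schlake \cite{BDPS10}. J\"ungel \cite{Jue15} developed
their use of the entropy variables $w=h'(u)$ into the boundedness-by-entropy method
and allowed for nonlinear functions $q$. The general case \eqref{def.A} is due to
Zamponi and J\"ungel \cite{ZaJu17}, with a correction in \cite{ZaJu17c}. Chen,
J\"ungel, Lin, and Liu \cite{CJLL24} build on that result in their study of the
large-time behavior. For the ion-transport model, existence also follows from the
convergence of numerical schemes; see \cite{BeEy26,GeJu19} and the references therein.

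There are three difficulties. First, no maximum principle is available to keep $u$ in
$\overline\D$. Second, $A(u)$ need not be positive semidefinite, so that gradient
bounds have to be extracted from the entropy production. Third, these bounds carry the
weight $q(u_{n+1})$ and say nothing about the individual species where the habitat is
full. In \cite{ZaJu17}, the system is discretized in time, regularized at two
levels, and solved by the Leray-Schauder theorem. The matrix $h''(u)A(u)$ is computed
entry by entry. Then two successive limits are performed, and the second one needs two
nonlinear Aubin-Lions lemmas, which rest in turn on compactness results from
\cite{DrJu12,Jue15}. We keep the entropy, the entropy variables, and the weak
formulation of \cite{ZaJu17}, and we replace the remaining parts by the following
three arguments.

{\em 1.\ The entropy production is a sum of squares.} In the entropy variables,
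the $i$th flux equals $u_ip_iq\na w_i$. This diagonal structure is known
\cite{CJLL24,ZaJu17}. We use it to bound $p_i$ from below {\em before} expanding
the squares. After that, the gradient estimate takes a few lines
(Lemma \ref{lem.HA}).

{\em 2.\ An ordinary differential equation suffices as an approximation.} We apply the
Galerkin method to $w$, keep time continuous, and add the term $\eps\pa_t w$ to exclude
blow-up. The parameter $\eps$ is tied to the Galerkin space, so there is
only one limit. Both devices are familiar from the theory of elliptic-parabolic
equations (see \cite{AlLu83} for the Galerkin method). Galerkin schemes in entropy
variables were studied by Egger \cite{Egg19} and by Braukhoff, Perugia, and Stocker
\cite{BPS22}. The latter work proves existence without time stepping, but it concerns
nondegenerate systems and uses the Leray-Schauder theorem, two limits, and the
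div-curl lemma.

{\em 3.\ Compactness can be checked at fixed times.} Once the fluxes converge weakly,
the equation itself shows that the approximate solutions converge weakly at every time.
This identifies the limit of any subsequence that Rellich's theorem provides at a fixed
time, and the degeneracy is handled by distinguishing the points with $u_{n+1}>0$
from those with $u_{n+1}=0$ (Lemma \ref{lem.comp}). The passage from fixed times to
space-time follows the idea behind the criterion of Rossi and Savar\'e
\cite{RoSa03} for compactness in measure, although we do not need their theorem.
See \cite{Mou16} for another approach to degenerate compactness.

Apart from these arguments, we use only textbook facts, chiefly the inverse function
theorem, Peano's theorem, Rellich's theorem on balls, and weak compactness in Hilbert
spaces. The results of \cite{ZaJu17} on uniqueness and large-time behavior are not
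discussed here.

We state the theorem in Section \ref{sec.main}, prove three lemmas in Section
\ref{sec.aux}, and complete the proof in Section \ref{sec.ex}. Section \ref{sec.const},
which the existence proof does not use, explains why the constant in the entropy
inequality has to be changed.


\section{Main results}\label{sec.main}

We abbreviate $\xi=\xi(u)=q(u_{n+1})^{1/2}$. The functions $u_i$ need not have weak
gradients. As in \cite{ZaJu17}, the expressions $(A(u)\na u)_i$ and
$q(u_{n+1})\na u_i^{1/2}$ are therefore understood as
\begin{align}
  J_i(u) &= \xi\na\big(\xi u_ip_i(u)\big) - 3\xi u_ip_i(u)\na\xi, \label{def.J} \\
  Z_i(u) &= \xi\na\big(\xi u_i^{1/2}\big) - \xi u_i^{1/2}\na\xi, \label{def.Z}
\end{align}
respectively. With $\|\cdot\|$ denoting the spectral norm, we introduce the constants
\begin{equation}\label{delta}
  p_0=\min_{1\le i\le n}\min_{\overline\D}p_i>0, \quad
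  \delta=\min\bigg\{\frac12,\frac{2q(1/2)}{\sup_{1/2<s<1}q'(s)}\bigg\}>0, \quad
  L=\max_{\overline\D}\|\chi''\|.
\end{equation}

\begin{theorem}[Global existence]\label{thm.ex}
Assume \eqref{hp.q} and \eqref{hp.p}. Let $T>0$, and let $u^0:\Omega\to\overline\D$
be measurable with $h(u^0)\in L^1(\Omega)$. Then there is a function
$u:\Omega\times[0,T]\to\overline\D$ with the following properties.
\begin{enumerate}[\rm (i)]
\item It is a bounded weak solution to \eqref{eq}-\eqref{def.A}. This means that
$$
  \xi,\ \xi u_i^{1/2},\ \xi u_ip_i(u)\in L^2(0,T;H^1(\Omega)), \quad
  \pa_t u_i\in L^2(0,T;H^1(\Omega)'), \quad i=1,\ldots,n,
$$
that $u(0)=u^0$ in $H^1(\Omega)'$, and that for all
$\phi_1,\ldots,\phi_n\in L^2(0,T;H^1(\Omega))$,
\begin{equation}\label{weak}
  \sum_{i=1}^n\int_0^T\langle\pa_t u_i,\phi_i\rangle dt
  + \sum_{i=1}^n\int_0^T\int_\Omega J_i(u)\cdot\na\phi_i dxdt = 0.
\end{equation}
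\item For every $t\in[0,T]$,
\begin{equation}\label{ei}
  \int_\Omega h(u(t))dx + c_0\int_0^t\int_\Omega
  \bigg(\sum_{i=1}^n|Z_i(u)|^2+|\na\xi|^2\bigg)dxds \le \int_\Omega h(u^0)dx,
\end{equation}
where
\begin{equation}\label{c0}
  c_0=4p_0\min\bigg\{\frac{1}{q(1)},\frac{2\delta}{2+L}\bigg\}.
\end{equation}
\item If $\log q$ is not integrable near $s=0$, then $u_{n+1}>0$ a.e.\ in
$\Omega\times(0,T)$.
\end{enumerate}
\end{theorem}

In \cite{ZaJu17}, it is assumed in addition that $q$ and $\chi$ are of class $C^3$,
that $q'\ge\gamma q$ for some $\gamma>0$, and that $u^0$ takes values in $\D$.
That the second condition can be dropped was already pointed out in \cite{CJLL24}.
We need no regularity of $\pa\Omega$.

The conclusions are those of \cite[Theorem 1]{ZaJu17}, with one exception.
The arXiv version of February 2015, to which we refer, states \eqref{ei} with
the constant $4p_0\min\{1,\delta\}$. This agrees with \eqref{c0} if $L=0$ and
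$q(1)\le 1$. The matrix lemma behind that value was later corrected by its authors
\cite{ZaJu17c}; we make no claim on how \eqref{c0} compares with their corrected bound.
The next result shows that the original value cannot be obtained by any proof.

\begin{proposition}[Size of the constant]\label{prop.const}
Let $\Omega=(0,\pi)$, $n=2$, and $c>0$. Suppose that for every
$u^0\in C^1(\overline\Omega;\D)$, some weak solution satisfies \eqref{ei} for
a.e.\ $t\in(0,T)$ with $c$ in place of $c_0$.
\begin{enumerate}[\rm (a)]
\item If $q(s)=\lambda s$ with $\lambda>0$ and $\chi=0$, then $c\le 4/\lambda$.
\item If $q(s)=s$ and $\chi(u)=Lu_1^2/2$ with $L\ge 0$, then $c\le 36/(1+L)$.
\end{enumerate}
\end{proposition}

Both examples satisfy all hypotheses of \cite{ZaJu17}, with $p_0=1$ and $\delta=1/2$.
Thus, the value $4p_0\min\{1,\delta\}=2$ fails for $\lambda>2$ in (a) and for $L>17$
in (b). Formula \eqref{c0} gives $c_0=\min\{4/\lambda,2\}$ and $c_0=4/(2+L)$,
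respectively. It is optimal in (a) for $\lambda\ge 2$, and optimal up to a numerical
factor in (b).


\section{Auxiliary results}\label{sec.aux}

We write $q$ and $q'$ for $q(u_{n+1})$ and $q'(u_{n+1})$, and we set
$Q_T=\Omega\times(0,T)$.

\subsection{The entropy variables}

Differentiating \eqref{h}, we find that in $\D$,
\begin{equation}\label{Dh}
  \frac{\pa h}{\pa u_i}=\log\frac{u_ip_i(u)}{q}, \quad
  \frac{\pa^2h}{\pa u_i\pa u_j}=\frac{\delta_{ij}}{u_i}+\frac{q'}{q}
  +\frac{\pa^2\chi}{\pa u_i\pa u_j}.
\end{equation}
In particular, $v^\top h''(u)v\ge|v|^2$ for all $v\in\R^n$.

\begin{lemma}\label{lem.h}
The map $h':\D\to\R^n$ is bijective, and $U:=(h')^{-1}$ is of class $C^1$.
\end{lemma}

\begin{proof}
Since $h''$ is positive definite on the convex set $\D$, the map $h'$ is injective
and a local $C^1$ diffeomorphism. Its range is open, and it remains to show that it is
closed. Let $h'(u^k)\to w$. We may assume that $u^k\to u\in\overline\D$. Then
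\eqref{Dh} gives $u_ip_i(u)=e^{w_i}q(u_{n+1})$ for $i=1,\ldots,n$. Hence, the numbers
$u_1,\ldots,u_{n+1}$ are either all zero or all positive. Their sum is one, so
$u\in\D$ and $h'(u)=w$.
\end{proof}

Let $X=H^1(\Omega;\R^n)\cap L^\infty(\Omega;\R^n)$. If $w\in X$, then $u=U(w)$
belongs to $X$ and takes its values in a compact subset of $\D$, so the chain rule
applies without restriction. With the mobilities $m_i(u)=u_ip_i(u)q(u_{n+1})$,
we infer from \eqref{Dh} that
\begin{equation}\label{flux}
  m_i(u)\na w_i = q\na\big(u_ip_i(u)\big)-u_ip_i(u)\na q = (A(u)\na u)_i = J_i(u).
\end{equation}

\subsection{A lower bound for the entropy production}

\begin{lemma}\label{lem.HA}
Let $w\in X$, $u=U(w)$, and $\theta=2/(2+L)$. Then, a.e.\ in $\Omega$,
$$
  \sum_{i=1}^n m_i(u)|\na w_i|^2 \ge 4p_0\bigg(\sum_{i=1}^n|\xi\na u_i^{1/2}|^2
  + \theta\delta|\na\xi|^2\bigg).
$$
\end{lemma}

\begin{proof}
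Fix $k\in\{1,\ldots,d\}$ and set $v=\pa u/\pa x_k$, $\sigma=\sum_{i=1}^nv_i$,
$\varphi=q'/q$, and $y=\chi''(u)v$. By \eqref{Dh}, we have
$\pa w_i/\pa x_k=v_i/u_i+(\varphi\sigma+y_i)$ and therefore
\begin{equation}\label{square}
  \sum_{i=1}^n u_i\bigg(\frac{\pa w_i}{\pa x_k}\bigg)^2
  = \sum_{i=1}^n\frac{v_i^2}{u_i} + 2\varphi\sigma^2
  + \bigg[2v\cdot y+\sum_{i=1}^n u_i(\varphi\sigma+y_i)^2\bigg].
\end{equation}
The bracket is at least $\theta(1-u_{n+1})\varphi^2\sigma^2$. If $L=0$, this is clear,
as $y=0$. If $L>0$, the eigenvalues of $\chi''(u)$ lie in $[0,L]$, so
$Lv\cdot y\ge|y|^2\ge\sum_{i=1}^nu_iy_i^2$, and the claim follows from the
Cauchy-Schwarz inequality
$$
  \varphi^2\sigma^2 = \big((\varphi\sigma+y_i)-y_i\big)^2
  \le \Big(1+\frac{L}{2}\Big)\Big((\varphi\sigma+y_i)^2+\frac{2}{L}y_i^2\Big)
$$
after multiplication by $\theta u_i$ and summation over $i$.

Next, as in \cite{ZaJu17}, we have $2q(s)+(1-s)q'(s)\ge\delta q'(s)$, by keeping only
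the second term if $s\le1/2$ and only the first one if $s>1/2$. Since $\theta\le 1$,
it follows that $2\varphi+\theta(1-u_{n+1})\varphi^2\ge\theta\delta\varphi^2$.
Thus, \eqref{square} is bounded from below by
$\sum_{i=1}^nv_i^2/u_i+\theta\delta\varphi^2\sigma^2$. We multiply by $p_0q$, use
$m_i(u)\ge p_0qu_i$ and $q\varphi^2\sigma^2=4(\pa\xi/\pa x_k)^2$, and sum over $k$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem.comp}
Let $u^N,u:Q_T\to\overline\D$ be measurable, $\xi^N=\xi(u^N)$, and $\xi=\xi(u)$.
Assume that $u^N(t)\rightharpoonup u(t)$ weakly in $L^2(\Omega)$ for every $t$ and
that $(\xi^N)$ and $(\xi^Nu^N)$ are bounded in $L^2(0,T;H^1(\Omega))$. Then, for
every $f\in C^0(\overline\D)$,
$$
  \xi^Nf(u^N)\to\xi f(u)\quad\mbox{strongly in }L^2(Q_T).
$$
\end{lemma}

\begin{proof}
Set
$$
  e_N(t)=\|(\xi^Nf(u^N)-\xi f(u))(t)\|_{L^2(\Omega)}^2, \quad
  E_N(t)=\|\xi^N(t)\|_{H^1(\Omega)}^2+\|(\xi^Nu^N)(t)\|_{H^1(\Omega)}^2.
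$$
There is $C>0$ such that $e_N\le C$ and $\int_0^TE_Ndt\le C$ for all $N$.

Fix $t$ and $M>0$, and consider any subsequence along which $E_N(t)\le M$. We apply
Rellich's theorem on countably many balls whose union is $\Omega$. Along a further
subsequence, $\xi^N(t)$ and $(\xi^Nu^N)(t)$ then converge a.e.\ in $\Omega$, and so
does $u_{n+1}^N(t)=q^{-1}(\xi^N(t)^2)$. On any set where a uniformly bounded sequence
converges a.e., its pointwise limit equals its weak limit. Hence,
$u_{n+1}^N(t)\to u_{n+1}(t)$ and $\xi^N(t)\to\xi(t)$ a.e. On the set $\{\xi(t)>0\}$,
the quotient $u^N(t)=(\xi^Nu^N)(t)/\xi^N(t)$ converges a.e., and for the same reason
its limit is $u(t)$. On the set $\{\xi(t)=0\}$, we have $\xi^N(t)f(u^N(t))\to0$ a.e.,
because $f$ is bounded. By dominated convergence, $e_N(t)\to0$ along the further
subsequence.

Since the first subsequence was arbitrary, $e_N(t)1_{\{E_N(t)\le M\}}\to0$ for the whole
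sequence and every $t$. The set $\{E_N>M\}$ has measure at most $C/M$. Thus, by
dominated convergence again, $\limsup_{N\to\infty}\int_0^Te_Ndt\le C^2/M$, and we let
$M\to\infty$.
\end{proof}


\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

\subsection{Galerkin approximation of system \eqref{eq}}

We extend $u^0$ to $\R^d$ by a constant value in $\D$ and set $u^{0,N}=\rho_N*u^0$,
where $\rho_N$ is the centered Gaussian density with variance $1/N$. As $\rho_N>0$, the
smooth function $u^{0,N}$ takes its values in $\D$. Hence, $w^{0,N}=h'(u^{0,N})$ is of
class $C^1$ on $\R^d$ and belongs to $X$. Moreover, $u^{0,N}\to u^0$ in $L^2(\Omega)$.
By Jensen's inequality, $h(u^{0,N})\le\rho_N*h(u^0)$, and the right-hand side tends to
$h(u^0)$ in $L^1(\Omega)$. With $\eps_N=N^{-1}(1+\|w^{0,N}\|_{L^2(\Omega)}^2)^{-1}$,
we therefore have
\begin{equation}\label{HN}
  H_N:=\int_\Omega\Big(h(u^{0,N})+\frac{\eps_N}{2}|w^{0,N}|^2\Big)dx, \quad
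  \limsup_{N\to\infty}H_N\le\int_\Omega h(u^0)dx.
\end{equation}

By truncation, $X$ is dense in the separable space $H^1(\Omega;\R^n)$. We choose a
sequence $(\phi^k)\subset X$ that is dense in $H^1(\Omega;\R^n)$ and define
$V_N=\operatorname{span}\{w^{0,N},\phi^1,\ldots,\phi^N\}$. We look for
$w^N\in C^1([0,T];V_N)$ such that $w^N(0)=w^{0,N}$ and, with $u^N=U(w^N)$,
\begin{equation}\label{gal}
  \int_\Omega\pa_t(u^N+\eps_Nw^N)\cdot\phi dx
  + \sum_{i=1}^n\int_\Omega m_i(u^N)\na w_i^N\cdot\na\phi_idx = 0
  \quad\mbox{for all }\phi\in V_N.
\end{equation}
In a basis of $V_N$, this reads as $M(z)z'=F(z)$, where $M$ and $F$ are continuous
because $V_N\subset X$. The matrix $M(z)$ represents the form
$\int_\Omega\phi^\top(h''(u^N)^{-1}+\eps_NI)\psi dx$ and is thus positive definite.
Peano's theorem gives a local solution. We take $\phi=w^N(t)$ in \eqref{gal} and use
$\pa_tu^N\cdot w^N=\pa_th(u^N)$ to obtain
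\begin{equation}\label{edi}
  \int_\Omega\Big(h(u^N(t))+\frac{\eps_N}{2}|w^N(t)|^2\Big)dx
  + \sum_{i=1}^n\int_0^t\int_\Omega m_i(u^N)|\na w_i^N|^2dxds = H_N.
\end{equation}
Since $h\ge0$, the solution stays bounded in the finite-dimensional space $V_N$, and so
it can be continued to $[0,T]$.

\subsection{The limit $N\to\infty$}

{\em Step 1: Weak convergence at every time.}
By \eqref{edi}, we have $\|\eps_Nw^N(t)\|_{L^2(\Omega)}^2\le2\eps_NH_N\to0$ for all $t$.
Since $m_i$ is bounded, \eqref{flux} and \eqref{edi} also show that
$J_i(u^N)=m_i(u^N)\na w_i^N$ is bounded in $L^2(Q_T)$. We pass to a subsequence such
that $J_i(u^N)\rightharpoonup J_i^*$ weakly in $L^2(Q_T)$ for $i=1,\ldots,n$.

Integrating \eqref{gal} over $(0,t)$, we see that $\int_\Omega u^N(t)\cdot\phi^kdx$
converges for every $k$ and every $t\in[0,T]$. The sequence $(u^N(t))$ is bounded and
$(\phi^k)$ is dense in $L^2(\Omega;\R^n)$. Hence, $u^N(t)$ converges weakly in
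$L^2(\Omega;\R^n)$ to some $u(t)$, and
\begin{equation}\label{cont}
  \int_\Omega(u(t)-u^0)\cdot\phi dx
  = -\sum_{i=1}^n\int_0^t\int_\Omega J_i^*\cdot\na\phi_idxds
\end{equation}
holds for $\phi=\phi^k$ and, by density, for all $\phi\in H^1(\Omega;\R^n)$.
The function $u(t)$ takes its values in $\overline\D$, as this set is closed and convex.
By \eqref{cont}, $t\mapsto u(t)$ is weakly continuous in $L^2(\Omega;\R^n)$, so $u$ has
a measurable representative on $Q_T$. Furthermore, \eqref{cont} says that $u(0)=u^0$,
that $\pa_tu_i\in L^2(0,T;H^1(\Omega)')$, and that \eqref{weak} holds with $J_i^*$ in
place of $J_i(u)$.

{\em Step 2: Identification of the flux.}
Let $\xi^N=\xi(u^N)$. By Lemma \ref{lem.HA} and \eqref{edi}, the functions $\na\xi^N$
and $\xi^N\na(u_i^N)^{1/2}$ are bounded in $L^2(Q_T)$, and hence so is
$\xi^N\na u_i^N=2(u_i^N)^{1/2}\xi^N\na(u_i^N)^{1/2}$. The product rule shows that
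$$
  \xi^Nf(u^N)\mbox{ is bounded in }L^2(0,T;H^1(\Omega))
  \quad\mbox{if }f\in C^1(\overline\D)\mbox{ or }f(u)=u_i^{1/2}.
$$
In particular, Lemma \ref{lem.comp} applies. For all such $f$, the uniformly bounded
functions $\xi^Nf(u^N)$ therefore converge to $\xi f(u)$ strongly in $L^2(Q_T)$ and
weakly in $L^2(0,T;H^1(\Omega))$. This gives the regularity asserted in (i).
Moreover, for any two such functions $f$ and $g$,
$$
  \xi^Ng(u^N)\na\big(\xi^Nf(u^N)\big)\rightharpoonup\xi g(u)\na\big(\xi f(u)\big)
  \quad\mbox{weakly in }L^2(Q_T).
$$
Every term in \eqref{def.J} and \eqref{def.Z} has this form. Consequently,
\begin{equation}\label{conv}
  J_i(u^N)\rightharpoonup J_i(u), \quad Z_i(u^N)\rightharpoonup Z_i(u), \quad
  \na\xi^N\rightharpoonup\na\xi\quad\mbox{weakly in }L^2(Q_T).
\end{equation}
Thus, $J_i^*=J_i(u)$, and (i) is proved.

\subsection{Entropy inequality and positivity}

Since $|Z_i(u^N)|^2\le q(1)|\xi^N\na(u_i^N)^{1/2}|^2$, Lemma \ref{lem.HA} and
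\eqref{edi} yield
$$
  \int_\Omega h(u^N(t))dx + c_0\int_0^t\int_\Omega
  \bigg(\sum_{i=1}^n|Z_i(u^N)|^2+|\na\xi^N|^2\bigg)dxds \le H_N.
$$
The functional $v\mapsto\int_\Omega h(v)dx$ on $L^2(\Omega;\overline\D)$ is convex and,
by Fatou's lemma, lower semicontinuous. Hence, it is weakly lower semicontinuous.
We take the limit inferior, using $u^N(t)\rightharpoonup u(t)$, \eqref{conv}, and
\eqref{HN}, and obtain \eqref{ei} for every $t$.

Finally, if $\log q$ is not integrable near zero, then $h=+\infty$ on the face
$\{u_{n+1}=0\}$ of $\overline\D$. By \eqref{ei}, $h(u(t))$ is finite a.e.\ in $\Omega$
for every $t$. This shows (iii) and completes the proof of Theorem \ref{thm.ex}.
\qed


\section{Proof of Proposition \ref{prop.const}}\label{sec.const}

We differentiate \eqref{ei} at $t=0$ and evaluate the result for nearly constant data.
Fix $\bar u\in\D$, $v\in\R^2$, and $\eta>0$, and set
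$$
  w^0(x)=h'(\bar u)+\eta\cos(x)h''(\bar u)v, \quad u^0=U(w^0).
$$
Let $u$ be a weak solution that satisfies \eqref{ei} with the constant $c$.

{\em Step 1: The limit $t\to0$.}
We write $Z(u)=(Z_1(u),Z_2(u),\pa_x\xi)$ and
$R(u)=\sum_{i=1}^2\int_\Omega J_i(u)\pa_xw_i^0dx$. By the product rule,
$J_i(u)=\pa_xm_i(u)-4\xi u_ip_i(u)\pa_x\xi$ and
\begin{equation}\label{Z2}
  Z_i(u)=\pa_x(\xi^2u_i^{1/2})-2\xi u_i^{1/2}\pa_x\xi.
\end{equation}
As $\pa_xw^0$ vanishes on $\pa\Omega$, an integration by parts gives
\begin{equation}\label{R2}
  R(u)=-\sum_{i=1}^2\int_\Omega\big(m_i(u)\pa_x^2w_i^0
  +4\xi u_ip_i(u)\pa_x\xi\,\pa_xw_i^0\big)dx.
\end{equation}
The bound $h''\ge I$ implies that
$h(u)\ge h(u^0)+w^0\cdot(u-u^0)+\frac12|u-u^0|^2$. We insert this into \eqref{ei} and
use \eqref{weak} with $\phi=1_{(0,t)}w^0$. This gives, for a.e.\ $t$,
\begin{equation}\label{small.t}
  \frac12\|u(t)-u^0\|_{L^2(\Omega)}^2+c\int_0^t\|Z(u)\|_{L^2(\Omega)}^2ds
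  \le\int_0^tR(u)ds.
\end{equation}
By \eqref{R2} and Young's inequality, $R(u)\le C+\frac c2\|Z(u)\|_{L^2(\Omega)}^2$ with
$C$ independent of time. Hence, the left-hand side of \eqref{small.t} is at most $2Ct$.

Choose times $t_k\to0$ at which \eqref{small.t} holds, and set $u^k(x,s)=u(x,t_ks)$ on
$Q_1=\Omega\times(0,1)$. Then $u^k\to u^0$ strongly in $L^2(Q_1)$, and $Z(u^k)$ is
bounded in $L^2(Q_1)$. It follows that $\pa_x\xi(u^k)\rightharpoonup\pa_x\xi(u^0)$
weakly in $L^2(Q_1)$. Formulas \eqref{Z2} and \eqref{R2} now show that
$Z(u^k)\rightharpoonup Z(u^0)$ and $\int_0^1R(u^k)ds\to R(u^0)$. We divide
\eqref{small.t} by $t=t_k$, let $k\to\infty$, and use \eqref{flux}:
\begin{equation}\label{at0}
  c\|Z(u^0)\|_{L^2(\Omega)}^2\le R(u^0)
  =\sum_{i=1}^2\int_\Omega m_i(u^0)|\pa_xw_i^0|^2dx.
\end{equation}

{\em Step 2: Choice of the data.}
As $\eta\to0$, we have $u^0\to\bar u$ and $\eta^{-1}\pa_xu^0\to-v\sin x$ uniformly.
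Dividing \eqref{at0} by $\eta^2$, we obtain in the limit
\begin{equation}\label{nec}
  \frac c4\bigg(q(\bar u_3)^2\sum_{i=1}^2\frac{v_i^2}{\bar u_i}
  +\frac{q'(\bar u_3)^2}{q(\bar u_3)}(v_1+v_2)^2\bigg)
  \le\sum_{i=1}^2m_i(\bar u)\big(h''(\bar u)v\big)_i^2.
\end{equation}

In case (a), we take $v=(1,-1)$. The right-hand side of \eqref{nec} equals
$q(\bar u_3)\sum_{i=1}^2v_i^2/\bar u_i$. Hence, $c\le4/(\lambda\bar u_3)$, and we let
$\bar u_3\to1$.

In case (b), let $s\in(0,1/3]$ solve $1/s-1/(1-2s)=L$, and note that $s\le1/(1+L)$.
We take $\bar u=(1-2s,s)$ and $v=(-1,2)$. Then $\bar u_3=s$, $m_2(\bar u)=s^2$, and
$h''(\bar u)v=(0,3/s)$ by \eqref{Dh}. The right-hand side of \eqref{nec} equals $9$,
while the left-hand side is at least $c/(4s)$. We conclude that
$c\le36s\le36/(1+L)$.
\qed


\end{document}
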